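# Local cohomology, depth and regularity of all Specht ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every partition $\lambda$ of $n$, in characteristic zero, we determine the local cohomology modules of the quotient by the Specht ideal $I_\lambda$ as graded representations of $\mathfrak S_n$. We deduce closed formulas for its depth, projective dimension and Castelnuovo–Mumford regularity. The proof realizes $I_\lambda$ as Lie algebra cohomology over a space of Hessenberg matrices.

## 1. Introduction

Let $R=K[x_1,\dots,x_n]$, with homogeneous maximal ideal $\mathfrak m$. The *Specht polynomial* of a tableau is the product of the $x_i-x_j$ with $i$ above $j$ in the same column. The *Specht ideal* $I_\lambda$ is generated by the Specht polynomials of shape $\lambda\vdash n$. Haiman and Woo proved the following; a published proof is [MOY, Theorem 1.1].

**Radicality theorem.** *Over an infinite field, $I_\lambda$ is the ideal of all points whose coordinate multiplicities form a partition not dominated by $\lambda$.*

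### Previous results

- Yanagawa [Y], using [EGL], showed that in characteristic zero $R/I_\lambda$ is Cohen–Macaulay exactly for hooks, two-row shapes and $(d,d,1)$. See [MW] for positive characteristic.
- Watanabe and Yanagawa [WY] found the Betti numbers for hooks.
- Shibata and Yanagawa [SY1] computed the Hilbert series and regularity for $(n-d,d)$ and $(d,d,1)$. For resolutions see [BGS, SY2].
- Bowman, Norton and Simental [BNS], proving a conjecture of [BGS], found the Betti numbers and regularity of the $e$-equals arrangement. This is the case $\lambda=(e-1,\dots,e-1,r)$.

These results concern hooks and shapes in which all rows but the last are equal. Those are exactly the shapes whose zero set is equidimensional [ERV]. To my knowledge, no formula for the depth or regularity was known beyond them. We treat all shapes.

### New results

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)\vdash n$ have $\ell\ge2$ rows. For $0\le t<\ell$ put
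$$m_t=\lambda_{t+1}+\dots+\lambda_\ell,\qquad d_t=t+m_t-1 .$$
Then $d_0\ge d_1\ge\cdots$. Call $t$ **admissible** if
$$1\le t<\ell\quad\text{and}\quad t(\lambda_t+1)\le n .$$
The index $1$ is always admissible. With the convention $\binom k2=0$ for $k<2$, put
$$a_t=(t-1)n-\binom{t-m_t+2}{2}-\eta_t,\qquad 
\eta_t=\begin{cases}m_t-1&\text{if }t(\lambda_t+1)=n,\\0&\text{otherwise.}\end{cases}$$

**Theorem A.** *Let $\operatorname{char}K=0$.*

1. *$H^i_{\mathfrak m}(R/I_\lambda)\neq0$ if and only if $i=d_t$ for an admissible $t$. Its top nonzero degree is then $a_t$, for the largest such $t$.*
2. *If $\tau$ is the largest admissible index, then*
$$\operatorname{depth}R/I_\lambda=\tau+m_\tau-1,\qquad \operatorname{pd}R/I_\lambda=\lambda_1+\dots+\lambda_\tau-\tau+1,$$
$$\operatorname{reg}R/I_\lambda=(\tau-1)(n+1)+m_\tau-\binom{\tau-m_\tau+2}{2}-\eta_\tau .$$

For example:

| $\lambda$ | $\operatorname{depth}R/I_\lambda$ | $\operatorname{reg}R/I_\lambda$ |
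|---|---|---|
| $(a,b)$, $b\ge2$ | $b$ | $b$ |
| $(a,a,1)$ | $a+1$ | $a+1$ |
| $(a,b,1)$, $a>b$ | $2$ | $n-1$ |
| $(a,a,2)$ | $3$ | $n+1$ |
| $(a,b,2)$, $a>b$ | $3$ | $n+2$ |
| $(a,b,c)$, $c\ge3$ | $c+1$ | $n+c+1$ |

The first two lines recover [SY1]. Also, $R/I_\lambda$ is Cohen–Macaulay exactly when $d_\tau=d_1$, that is, when $\lambda$ is a hook or $\tau=1$. This is Yanagawa's classification.

We also find the full characters. We use the notation of [M1, Ch. III], with parameter $q$:

- $\mathsf n(\mu)=\sum_i(i-1)\mu_i$, and $\mu'$ is the conjugate partition.
- $b_\mu=\prod_{c\ge1}\prod_{k=1}^{\mu'_c-\mu'_{c+1}}(1-q^k)$.
- For a horizontal strip $\nu/\mu$, $\psi_{\nu/\mu}=\prod(1-q^{\mu'_c-\mu'_{c+1}})$. The product is over the $c\ge1$ such that the strip meets column $c+1$ but not column $c$.
- $Q'_\nu=\sum_\kappa K_{\kappa\nu}(q)s_\kappa$, where the $K_{\kappa\nu}$ are the Kostka–Foulkes polynomials.

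Let $\operatorname{ch}$ denote the graded Frobenius characteristic. Put $R_p=K[x_1,\dots,x_p]$ and $\mathcal R_p=\operatorname{ch}R_p=h_p[X/(1-q)]$.

For $A\subseteq[t]$, let $\epsilon_A\in\mathbb Z^t$ be its indicator vector and $\Sigma A$ the sum of its elements. For $\mu,\gamma\in\mathbb Z^t$, write $\mu\le\gamma$ if $\mu_1+\dots+\mu_i\le\gamma_1+\dots+\gamma_i$ for all $i$, with equality for $i=t$. For $1\le t<\ell$ define
$$\Theta_t=\sum_{A,\mu,\nu}(-1)^{|A|-1}\,q^{\,tm_t-\Sigma A+\mathsf n(\mu)-|\nu/\mu|}\;\frac{\psi_{\nu/\mu}}{b_\mu}\;Q'_\nu\,\mathcal R_{n-|\nu|}.\tag{1}$$
The sum is over sets $A$ with $t\in A\subseteq[t]$, partitions $\mu\le(\lambda_1,\dots,\lambda_t)+\epsilon_A$, and partitions $\nu$ with $t$ rows such that $\nu/\mu$ is a horizontal strip and $|\nu|\le n$.

**Theorem B.** *Let $\operatorname{char}K=0$. Then $\operatorname{ch}(R/I_\lambda)=\sum_t\Theta_t$, and*
$$\operatorname{ch}H^i_{\mathfrak m}(R/I_\lambda)=(-1)^i\sum_{t:\,d_t=i}\Theta_t,$$
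*where the right side is expanded in powers of $q^{-1}$. Moreover, $\Theta_t\ne0$ exactly when $t$ is admissible.*

The resulting Hilbert series of $R/I_\lambda$ is valid over every field, because the Gröbner basis in [MOY] does not depend on the field. Theorem A can fail in small characteristic [Y, MW].

### Method

We attach a complex $C(\gamma)$ to every integer vector $\gamma$ with sum $n$, and show that $C(\lambda)\simeq I_\lambda$. The vectors $(\lambda_1,\dots,\lambda_t,m_t)$, which need not be partitions, give a tower of complexes from $I_\lambda$ to $R$. The main point is that the $t$-th layer of this tower has local cohomology only in degree $d_t$.

The use of Hessenberg matrices was suggested by an identity of Libedinsky, Patimo and Plaza [LPP, Theorem 1.2], which is the Euler characteristic of Proposition 2.2 for dominant weights. The almost dominant weights below come from Broer's vanishing theorem for cotangent bundles of flag varieties [Br].

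All statements are unaffected by field extension, so we take $K=\mathbb C$.

## 2. Square Hessenberg matrices

Fix $t\ge1$. Let $V=\mathbb C^t$, $G=GL(V)$ and $\mathfrak g=\mathfrak{gl}(V)$. Let $B=B_t$ be the upper triangular subgroup, $U$ its unipotent radical, and $\mathfrak u=\mathfrak u_t$ the Lie algebra of $U$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$. For a rational $B$-module $M$,
$$H^i(\mathfrak u,M)_\gamma=H^i(B,M\otimes\mathbb C_{-\gamma}),$$
where the subscript denotes a weight space.

Let $\mathfrak h\subseteq\mathfrak g$ be the $B$-stable space of matrices $Y=(y_{ab})$ with $y_{ab}=0$ for $a>b+1$. Put $\mathcal O_t=\mathbb C[\mathfrak h]$. The coordinate $y_{ab}$ has weight $\epsilon_b-\epsilon_a$. The subdiagonal coordinates $u_i=y_{i+1,i}$ are $U$-invariant, of weight $\alpha_i$.

For a finite-dimensional $G$-module $W$ with character $\chi_W$, consider the Chevalley–Eilenberg complex and its cohomology:
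$$\mathsf C_\gamma(W)=\big(\textstyle\bigwedge^\bullet\mathfrak u^*\otimes\mathcal O_t\otimes W\big)_\gamma,\qquad \mathsf H^i_\gamma(W)=H^i(\mathsf C_\gamma(W)).$$
They are graded by polynomial degree. They are modules over $\Lambda_t=\mathbb C[\mathfrak g]^G=\mathbb C[c_1,\dots,c_t]$, where $c_k$ is the coefficient of the characteristic polynomial that has degree $k$ in $Y$.

Define a pairing on symmetric Laurent polynomials in $z_1,\dots,z_t$, bilinear over $\mathbb Q(q)$, by
$$\langle\chi_{W'},\chi_W\rangle=\operatorname{Hilb}\operatorname{Hom}_G(W',\mathbb C[\mathfrak g]\otimes W).$$
By Weyl's formula, $\langle f,g\rangle$ is the constant term of
$$\frac{f(z^{-1})g(z)}{t!\,(1-q)^t}\prod_{a\ne b}\frac{1-z_a/z_b}{1-qz_a/z_b}.$$
The Hall–Littlewood polynomials $P_\mu(z;q)$, for dominant $\mu\in\mathbb Z^t$, are orthogonal for this pairing. If $\mu_t>0$, then $\langle P_\mu,P_\mu\rangle=1/b_\mu$ [M2, §10]. For any $\gamma\in\mathbb Z^t$ put
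$$N_\gamma=\sum_{\mu\le\gamma,\ \mu\text{ dominant}}q^{\mathsf n(\mu)-\mathsf n(\gamma)}P_\mu .$$

**Lemma 2.1.** *Let $\gamma\in\{c,c+1\}^r$, let $\rho=(r-1,\dots,0)$, and let $S$ be a set of nonsimple positive roots of $GL_r$. If $\gamma+\rho-\sum_{\alpha\in S}\alpha$ has distinct entries, then $S=\emptyset$ and $\gamma$ is dominant.*

*Proof.* We may take $c=0$. Form a tournament on $\{0,\dots,r\}$ as follows. For $1\le a<b$, player $a$ beats $b$ unless $\epsilon_a-\epsilon_b\in S$. Player $a\geq1$ beats $0$ exactly when $\gamma_a=1$.

The given vector lists the scores of $1,\dots,r$. They are distinct elements of $\{0,\dots,r\}$, and all scores sum to $\binom{r+1}2$. So player $0$ has the remaining score, and the tournament is transitive. Since $a$ beats $a+1$ for $1\le a<r$, we get $S=\emptyset$. Finally, an ascent of $\gamma$ would give a repeated entry of $\gamma+\rho$. ∎

Call $\gamma$ **almost dominant** if $\gamma_b\le\gamma_a+1$ for all $a<b$.

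**Proposition 2.2.** *If $\gamma$ is almost dominant, then $\mathsf H^i_\gamma(W)=0$ for $i>0$. Moreover, $\mathsf H^0_\gamma(W)$ is a finite free $\Lambda_t$-module with Hilbert series $\langle N_\gamma,\chi_W\rangle$.*

*Proof.* We cut $[t]$ into intervals, called blocks.

(i) If $\gamma$ is dominant, the blocks are the maximal intervals on which $\gamma$ is constant.

(ii) Otherwise choose adjacent entries $c,c+1$, in this order. The *middle block* is the maximal interval containing them on which $\gamma$ takes values in $\{c,c+1\}$. The parts to its left and right, if nonempty, are the other blocks.

Let $J$ be the set of $i$ such that $i$ and $i+1$ lie in different blocks. For $J'\subseteq J$ put $\gamma^{J'}=\gamma-\sum_{i\in J'}\alpha_i$.

*Step 1: each $\gamma^{J'}$ is almost dominant.* We only raise first entries and lower last entries of blocks, so the condition persists inside each block. In case (i), entries in different blocks differ by at least one and each moves by at most one. So the condition also holds between blocks.

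In case (ii), the last entry of the left block of $\gamma$ is at least $c+2$, and the first entry of the right block is at most $c-1$. Hence the entries of $\gamma^{J'}$ are at least $c+1$ on the left, lie in $[c-1,c+2]$ in the middle, and are at most $c$ on the right. This gives the condition between blocks.

*Step 2: the quotient $\bar{\mathcal O}=\mathcal O_t/(u_i:i\in J)$.* Let $P\supseteq B$ be the parabolic subgroup defined by the blocks, with Lie algebra $\mathfrak p$. Then $\bar{\mathcal O}$ has a Koszul resolution $\mathbb C[\mathfrak p]\otimes\bigwedge^\bullet\mathfrak k$, where the weights of the $B$-module $\mathfrak k$ are the nonsimple positive roots inside blocks.

By Bott's theorem, $R\operatorname{Ind}_B^P\mathbb C_{-\beta}=0$ if $\beta+\rho$ has a repeated entry in some block. Apply this to the weights of $\bigwedge^\bullet\mathfrak k\otimes\mathbb C_{-\gamma}$, using Lemma 2.1 and the tensor identity. In case (ii) we obtain $H^\bullet(\mathfrak u,\bar{\mathcal O}\otimes W)_\gamma=0$. In case (i) only $\bigwedge^0\mathfrak k$ survives, and
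$$H^i(\mathfrak u,\bar{\mathcal O}\otimes W)_\gamma=H^i(\mathfrak u,\mathbb C[\mathfrak p]\otimes W)_\gamma=\big(H^i(G\times^P\mathfrak p,\mathcal L)\otimes W\big)^G .$$
Here $\mathcal L$ is the globally generated line bundle attached to $\mathbb C_{-\gamma}$.

The smooth variety $G\times^P\mathfrak p$ has trivial canonical bundle, and it is projective and generically finite over the affine space $\mathfrak g$. By relative Kawamata–Viehweg vanishing [KMM, Theorem 1-2-3], a globally generated line bundle on such a variety has no higher cohomology. So these groups vanish for $i>0$.

The Koszul resolution of $\mathbb C[\mathfrak p]$ over $\mathbb C[\mathfrak g]$ and Weyl's formula show that the Hilbert series for $i=0$ is $\langle f,\chi_W\rangle$, where
$$f=\sum_{w\in\mathfrak S_t/\operatorname{Stab}\gamma}w\Big(z^\gamma\prod_{\gamma_a>\gamma_b}\frac{1-qz_b/z_a}{1-z_b/z_a}\Big).$$
By [M1, III (2.2)], $f=P_\gamma$.

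*Step 3: induction on the polynomial degree, for all almost dominant $\gamma$ at once.* The Koszul complex on $(u_i)_{i\in J}$ gives an exact sequence of complexes
$$\cdots\to\bigoplus_{|J'|=2}\mathsf C_{\gamma^{J'}}(W)(-2)\to\bigoplus_{|J'|=1}\mathsf C_{\gamma^{J'}}(W)(-1)\to\mathsf C_\gamma(W)\to\big(\textstyle\bigwedge^\bullet\mathfrak u^*\otimes\bar{\mathcal O}\otimes W\big)_\gamma\to0 .$$
In a fixed polynomial degree, Steps 1 and 2 and induction show that all terms other than $\mathsf C_\gamma(W)$ have no higher cohomology. This property passes to cokernels of injections and to extensions, so it holds for $\mathsf C_\gamma(W)$.

The Hilbert series follows by the same induction, provided that $\sum_{J'}(-q)^{|J'|}N_{\gamma^{J'}}$ equals $P_\gamma$ in case (i) and $0$ in case (ii). By inclusion–exclusion, this sum consists of the terms of $N_\gamma$ for which $\mu$ and $\gamma$ have the same sum on every block. On a block where $\gamma$ takes at most two consecutive values, the decreasing rearrangement $\gamma^+$ is the least dominant vector with that sum. Thus $\gamma^+\le\mu\le\gamma\le\gamma^+$ on that block. This forces $\mu=\gamma$ in case (i) and is impossible in case (ii).

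*Step 4: freeness.* The elements $c_1,\dots,c_t$ and the off-diagonal coordinates form a system of parameters of $\mathcal O_t$. So $\mathcal O_t$ is free over $\Lambda_t$, and $\mathsf C_\gamma(W)$ is a bounded complex of graded free $\Lambda_t$-modules. It is exact in positive degrees, so it splits, and $\mathsf H^0_\gamma(W)$ is free. The rank is finite because the Hilbert series times $\prod_{k=1}^t(1-q^k)$ is a polynomial. ∎

**Corollary 2.3.** *Let $\kappa$ be dominant and $j\ge1$. Then $\mathsf H^\bullet_{\kappa+j\epsilon_t}(W)$ is the cohomology of a complex $L^0\to\dots\to L^{j-1}$, where $L^{i-1}$ has a filtration with quotients*
$$\mathsf H^0_{\kappa+\epsilon_A}(W\otimes\operatorname{Sym}^{j-i}V^*),\qquad t\in A\subseteq[t],\quad |A|=i .$$
*The construction commutes with $B$-equivariant endomorphisms of $\mathcal O_t\otimes W$.*

*Proof.* The module $V^*$ contains the $B$-stable line $\mathbb C_{-\epsilon_t}$. Let $\bar V$ be the quotient. There is an exact Koszul sequence
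$$0\to\mathbb C_{-(j-1)\epsilon_t}\to\operatorname{Sym}^{j-1}V^*\to\operatorname{Sym}^{j-2}V^*\otimes\bar V\to\dots\to\textstyle\bigwedge^{j-1}\bar V\to0 .$$
Tensor it with $\mathcal O_t\otimes W\otimes\mathbb C_{-\kappa-\epsilon_t}$, and filter each $\bigwedge^{i-1}\bar V$ with one-dimensional quotients. Every $\kappa+\epsilon_A$ is almost dominant. By Proposition 2.2 we obtain a resolution by $B$-acyclic modules. Take $B$-invariants. ∎

Now let $W=V^{\otimes p}\otimes W'^*$, where $W'$ is a polynomial representation. Regard elements of $\mathcal O_t\otimes W$ as polynomial maps $\mathfrak h\to W$. Let $x_a$ act by applying $Y$ to the $a$-th factor $V$. These operators commute with $B$, so $\mathsf C_\gamma(W)$ is a complex of $\mathfrak S_p$-equivariant $R_p\otimes\Lambda_t$-modules.

**Lemma 2.4.** *Let $\gamma$ be almost dominant and $c\ge0$. Suppose that the last $r$ entries of $\gamma$ have positive sum whenever $c<r\le t$. Then $M=\mathsf H^0_\gamma(V^{\otimes p}\otimes W'^*)$ satisfies*
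$$\operatorname{Tor}_i^{R_p}(M,\mathbb C)=0\qquad\text{for } i>p-t+c .$$
*If $c=0$, then $M$ is a finite $R_p$-module of dimension at most $t$.*

*Proof.* Let $\phi\in M$, viewed as a $U$-equivariant map. Take $Y\in\mathfrak h$ with all $u_i\ne0$ and with distinct eigenvalues $z_1,\dots,z_t$. Such matrices are dense. Choose eigenvectors $v_1,\dots,v_t$ and write
$$\phi(Y)=\sum_{f:[p]\to[t]}v_{f(1)}\otimes\dots\otimes v_{f(p)}\otimes w_f .$$
We claim that $w_f=0$ if $f$ misses exactly $r>c$ values.

Number the eigenvalues so that the missed ones come last. Let $e_1,\dots,e_t$ be the standard basis. The basis $e'_1=e_1$, $e'_{i+1}=u_i^{-1}(Y-z_i)e'_i$ is unitriangular. After conjugating by $U$, we may therefore assume that $Y$ is lower bidiagonal, with diagonal $z_1,\dots,z_t$.

The coordinates that are nonzero at $Y$ have weight $0$ or $\alpha_i$. Hence $\phi(Y)\in\bigoplus_{\beta\le\gamma}W_\beta$. This subspace is stable under lower triangular matrices, and $v_i=ge_i$ for a lower triangular $g$. So every weight occurring in $g^{-1}\phi(Y)$ has positive sum in its last $r$ entries. The weights of $e_{f(1)}\otimes\dots\otimes e_{f(p)}\otimes W'^*$ have their last $r$ entries nonpositive. This proves the claim.

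Consider the linear spaces $\{x_a=z_{f(a)}\text{ for all }a\}\subseteq\mathbb C^p\times\mathbb C^t$, where $f$ misses at most $c$ values. By the claim, every element of $R_p\otimes\Lambda_t$ vanishing on all of them annihilates $M$. Hence $\dim M/(x_1,\dots,x_p)M\le c$.

If $M\ne0$, then it is Cohen–Macaulay of dimension $t$ over $R_p\otimes\Lambda_t$, by Proposition 2.2. So $(x_1,\dots,x_p)$ has grade at least $t-c$ on $M$. This gives the vanishing of Koszul homology. The last assertion follows from the graded Nakayama lemma and the Hilbert series. ∎

## 3. A cohomological model for Specht ideals

For $t\ge0$, let $\mathcal O'_t$ be the coordinate ring of the $(t+1)\times t$ matrices $Y$ with $y_{ab}=0$ for $a>b+1$. Thus $\mathcal O'_0=\mathbb C$, and
$$\mathcal O_t=\mathcal O'_{t-1}[y_{1t},\dots,y_{tt}],\qquad \mathcal O'_t=\mathcal O_t[u_t].$$
The group $B_{t+1}$ preserves $V=\mathbb C^t\subset\mathbb C^{t+1}$ and acts on these matrices by $g\cdot Y=gY(g|_V)^{-1}$. Put
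$$\mathcal E_t=\operatorname{coker}\big(x-Y:\ \mathcal O'_t[x]\otimes\mathbb C^t\to\mathcal O'_t[x]\otimes\mathbb C^{t+1}\big).$$
It is generated by $e_1,\dots,e_{t+1}$, with relations $xe_b=\sum_a y_{ab}e_a$ for $b\le t$. So it is $\mathcal O'_t$-free on $e_1,\dots,e_t$ and the $x^ke_{t+1}$, $k\ge0$.

Let $\mathcal M_t=\mathcal E_t^{\otimes n}$, the tensor power over $\mathcal O_t'$. It is an $\mathfrak S_n$-equivariant $R$-module with a commuting action of $B_{t+1}$. For $\gamma\in\mathbb Z^{t+1}$ with sum $n$, define the Chevalley–Eilenberg complex
$$C(\gamma)=\big(\textstyle\bigwedge^\bullet\mathfrak u_{t+1}^*\otimes\mathcal M_t\big)_\gamma .$$

We grade it by the *principal degree*, which is the polynomial degree in $x,y$ plus $\mathsf n(\text{weight})$. Thus
$$\deg x_i=1,\qquad \deg e_a=a-1,\qquad \deg y_{ab}=b-a+1,\qquad\deg u_i=0,$$
and $\mathfrak u^*_{t+1}$ lies in positive degrees. We work in the derived category of graded $\mathfrak S_n$-equivariant $R$-modules. For $t=0$ the complex is $R$.

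For $t\geq1$ write $\mathfrak u_{t+1}=\mathfrak u_t\ltimes\mathfrak a$, where $\mathfrak a\cong V$ is the last column.

**Lemma 3.1.** *For $\gamma\in\mathbb Z^t$, the natural map $C(\gamma)\to C(\gamma,0)$ is a quasi-isomorphism.*

*Proof.* The only generator whose weight has negative last coordinate is $u_t$. So inverting $u_t$ does not change $C(\gamma,0)$. Once $u_t$ is inverted, the last relation of $\mathcal E_t$ eliminates $e_{t+1}$, and
$$\mathcal M_t[u_t^{-1}]=\mathcal M_{t-1}[y_{1t},\dots,y_{tt},u_t^{\pm1}].$$
The standard basis of $\mathfrak a$ kills $\mathcal M_{t-1}$ and acts by the operators $-u_t\,\partial/\partial y_{at}$. Consider the part of the Chevalley–Eilenberg complex of $\mathfrak a$ with last weight coordinate $0$. It is $\mathcal M_{t-1}$ tensored with the de Rham complex of $\mathbb C[y_{1t},\dots,y_{tt}]$. Its cohomology is $\mathcal M_{t-1}$, in degree $0$. Now apply the Hochschild–Serre spectral sequence. ∎

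Multiplication by $u_t$ is an injective map of complexes of degree $0$. For $\gamma\in\mathbb Z^t$ put
$$\bar C(\gamma,m)=C(\gamma,m)\big/u_t\,C(\gamma-\epsilon_t,m+1).$$

**Lemma 3.2.** *The complex $\bar C(\gamma,m)$ has a finite filtration with quotients*
$$\operatorname{Ind}_{\mathfrak S_p\times\mathfrak S_{m-k}}^{\mathfrak S_n}\Big(\mathsf C_\gamma\big(V^{\otimes p}\otimes\textstyle\bigwedge^kV^*\big)\otimes R_{m-k}\Big)[-k],$$
*where $0\le k\le\min(t,m)$ and $p=n-m+k\ge0$. Internal degrees are raised by $\mathsf n(\gamma)+tm$.*

*Proof.* Filter by the exterior degree $k$ in $\mathfrak a^*$. On the quotients, only the differential of $\mathfrak u_t$ remains. As a $B_t$-equivariant $\mathcal O_t[x]$-module,
$$\mathcal E_t/u_t\mathcal E_t=(\mathcal O_t\otimes V)\oplus\mathcal O_t[x]e_{t+1}.$$
The last weight coordinate equals $m$ exactly when $m-k$ tensor factors come from the second summand. ∎

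Suppose that $Y$ has all $u_i=1$. Then the fibre of $\mathcal E_t$ at $Y$ is $\mathbb C[x]$-free on $e_1$, so the fibre of $\mathcal M_t$ is identified with $R$. The unipotent radical of $B_{t+1}$ fixes $e_1$. It acts transitively on these $Y$, as the basis $e_1,Ye_1,\dots,Y^te_1$ shows. Hence evaluation at $Y$ gives a map
$$\operatorname{ev}:H^0(C(\gamma))\to R$$
that does not depend on $Y$.

This map is injective, because the $B_{t+1}$-orbit of $Y$ is dense. It is compatible with multiplication by $u_t$ and with Lemma 3.1. For the matrix with $Ye_b=e_{b+1}$, it sends $e_a$ to $x^{a-1}$, so it preserves degrees.

**Theorem 3.3.** *For a partition $\lambda$, we have $H^i(C(\lambda))=0$ for $i>0$, and $\operatorname{ev}$ identifies $H^0(C(\lambda))$ with $I_\lambda$.*

*Proof.* By Lemma 3.1 we may pad $\lambda$ with zeros.

*Vanishing.* Regard $\lambda$ as an element of $\mathbb Z^t$, with $t$ large. There is a natural $B_t$-equivariant map
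$$\Lambda_t\otimes\mathcal M_{t-1}\to\mathcal O_t\otimes V^{\otimes n},\qquad e_a\mapsto e_a,\quad x\mapsto Y.\tag{2}$$
We claim that after inverting $u_\ell,\dots,u_{t-1}$ it is an isomorphism in principal degrees at most $t-\ell$.

In these degrees, the source and target have the same basis elements over $\Lambda_t\otimes\mathcal O'_{t-1}$ and $\mathcal O_t$ respectively. Both $c_k$ and $y_{t-k+1,t}$ have principal degree $k$, and
$$c_k\in\pm\, u_{t-k+1}\cdots u_{t-1}\,y_{t-k+1,t}+\mathcal O'_{t-1}[y_{at}:a>t-k+1].$$
For $k\le t-\ell$, this is an invertible triangular change of variables. The claim follows.

The localization does not change the weight $\lambda$ part of either Chevalley–Eilenberg complex. To see this, fix $i\ge\ell$ and consider the sum of the first $i$ coordinates of a weight. It is $n$ for $\lambda$, at most $n$ for a tensor basis element, and $1$ for $u_i$. It is $0$ for the other $u_j$, and nonpositive for all remaining generators. So $u_i$ has nonnegative exponent in every monomial of weight $\lambda$.

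Thus (2) identifies $\Lambda_t\otimes H^i(C(\lambda))$ with $\mathsf H^i_\lambda(V^{\otimes n})$ in principal degrees at most $t-\ell$. Apply Proposition 2.2 and let $t\to\infty$.

*The image.* Now regard $\lambda$ as an element of $\mathbb Z^{t+1}$, with $t\ge n$. Given a tableau, put $e_1\wedge\dots\wedge e_r$ in the tensor positions of each column of length $r$. The result lies in $H^0(C(\lambda))$ and evaluates to the Specht polynomial, up to sign. So the image contains $I_\lambda$.

Conversely, let $\phi\in H^0(C(\lambda))$. Let $\xi\in\mathbb C^n$ take the distinct values $z_1,z_2,\dots$ with multiplicities $\mu_1\ge\mu_2\ge\cdots$. Extend the list arbitrarily to $z_1,\dots,z_t$, and evaluate at the matrix with $Ye_b=z_be_b+e_{b+1}$. Then $e_a$ becomes $\prod_{b<a}(x-z_b)$.

The coordinates that are nonzero at $Y$ have weight $0$ or $\alpha_i$. So $\operatorname{ev}\phi$ is a linear combination of tensor basis elements of weights $\beta\le\lambda$. Suppose that one of them is nonzero at $\xi$. Whenever $\xi_i=z_b$, its $i$-th factor must be some $e_a$ with $a\le b$. Hence $\mu\le\beta\le\lambda$.

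Therefore $\operatorname{ev}\phi$ vanishes at $\xi$ whenever $\mu\not\le\lambda$. By the radicality theorem, $\operatorname{ev}\phi\in I_\lambda$. ∎

## 4. Separating the local cohomology

For $0\le t<\ell$ put
$$D_t=C(\lambda_1,\dots,\lambda_t,m_t).$$
For $t\geq1$, let $Z_t$ be the cokernel of the injection
$$u_t^{m_t}:D_t\to C(\lambda_1,\dots,\lambda_{t-1},m_{t-1},0).$$
By Lemma 3.1, the target is quasi-isomorphic to $D_{t-1}$. We obtain triangles
$$D_t\to D_{t-1}\to Z_t\to D_t[1].\tag{3}$$
By Theorem 3.3 and the compatibilities of $\operatorname{ev}$, the composite $D_{\ell-1}\to D_0$ is the inclusion $I_\lambda\subset R$.

When $t$ is fixed, write $\bar\lambda=(\lambda_1,\dots,\lambda_t)$ and $m=m_t$. The powers of $u_t$ filter $Z_t$ with quotients
$$\bar C(\bar\lambda+j\epsilon_t,\ m-j),\qquad1\le j\le m.\tag{4}$$

**Proposition 4.1.** *The complex $Z_t$ has finitely generated cohomology, and $H^i_{\mathfrak m}(Z_t)=0$ for $i\ne d_t$.*

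*Proof.* *Vanishing above $d_t$.* Apply Lemma 3.2 and Corollary 2.3 to (4). The piece indexed by $(j,k)$ has cohomology only in degrees at most $k+j-1$.

All entries of $\bar\lambda+\epsilon_A$ are positive, so Lemma 2.4 applies with $c=0$. The cohomology modules of this piece are therefore finite $R$-modules of dimension at most $t+m-j-k$. By Grothendieck's vanishing theorem, the piece has no local cohomology above
$$(k+j-1)+(t+m-j-k)=d_t .$$
The same then holds for $Z_t$. By (3) and induction, every $D_t$ also has finitely generated cohomology.

*The depth of $D_t$.* We show that
$$H^i_{\mathfrak m}(D_t)=0\qquad\text{for }i\le d_t.\tag{5}$$
This is clear for $t=0$. For $t\geq1$, the powers of $u_t$ filter $D_t$ with quotients $\bar C(\bar\lambda-j\epsilon_t,m+j)$, for $j\ge0$. The $j$-th step lies in polynomial degrees at least $j$, so the filtration is finite in each internal degree.

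The weight $\bar\lambda-j\epsilon_t$ is dominant, and its last $r$ entries have sum at least $r-j$. So Proposition 2.2 applies, and Lemma 2.4 applies with $c=j$. The $k$-th quotient in Lemma 3.2 has $p=n-m-j+k$, and its cohomology is concentrated in degree $k$. Hence $\operatorname{Tor}_i^R(-,\mathbb C)$ vanishes on it for
$$i>(p-t+j)-k=n-m-t .$$
Computing with the Koszul complex one internal degree at a time gives the same vanishing for $D_t$. So the minimal free resolution of $D_t$ lies in homological degrees at most $n-m-t=n-d_t-1$. This proves (5).

*Vanishing below $d_t$.* By (3) there is an exact sequence
$$H^i_{\mathfrak m}(D_{t-1})\to H^i_{\mathfrak m}(Z_t)\to H^{i+1}_{\mathfrak m}(D_t).$$
For $i<d_t\le d_{t-1}$, both outer terms vanish by (5). ∎

**Corollary 4.2.** *The module $H^i_{\mathfrak m}(R/I_\lambda)$ has a graded equivariant filtration whose quotients are the modules $H^{i}_{\mathfrak m}(Z_t)$ with $d_t=i$.*

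*Proof.* Let $F_t$ be the cone of $D_t\to D_0$. Then $F_0\simeq0$ and $F_{\ell-1}\simeq R/I_\lambda$, and there are triangles $Z_t\to F_t\to F_{t-1}\to Z_t[1]$. By induction, $H^i_{\mathfrak m}(F_t)=0$ for $i<d_t$.

The connecting map $H^i_{\mathfrak m}(F_{t-1})\to H^{i+1}_{\mathfrak m}(Z_t)$ has zero target unless $i=d_t-1$. In that case it has zero source. So the long exact sequences break into short exact sequences. ∎

## 5. Characters and top degrees

Put $\operatorname{ch}Z_t=\sum_i(-1)^i\operatorname{ch}H^i(Z_t)$. This is a symmetric function with coefficients in $\mathbb Q(q)$. Its expansion at $q=\infty$ is $\sum_i(-1)^i\operatorname{ch}H^i_{\mathfrak m}(Z_t)$. Indeed, the corresponding identity holds for equivariant free modules, and both sides are additive.

**Proposition 5.1.** $\operatorname{ch}Z_t=\Theta_t$.

*Proof.* For a symmetric Laurent polynomial $f(z)$, put $\Phi(f)=\sum_\kappa\langle f,s_\kappa(z)\rangle\,s_\kappa(X)$. For almost dominant $\gamma$, Schur–Weyl duality and Proposition 2.2 give
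$$\operatorname{ch}\mathsf H^0_\gamma(V^{\otimes p}\otimes W'^*)=\Phi(N_\gamma\,\chi_{W'})$$
when $N_\gamma\chi_{W'}$ is homogeneous of degree $p$. Hence (4), Lemma 3.2 and Corollary 2.3 give
$$\operatorname{ch}Z_t=\sum_{j,k,A}(-1)^{k+|A|-1}q^{\mathsf n(\bar\lambda)+tm-j}\;\Phi\big(N_{\bar\lambda+\epsilon_A}\,h_{j-|A|}(z)\,e_k(z)\big)\,\mathcal R_{m-j-k}.$$
Here $t\in A\subseteq[t]$, $j\ge|A|$, $k\ge0$ and $j+k\le m$, and $h_k,e_k$ are the complete and elementary symmetric polynomials.

Group the terms by $r=j+k-|A|$, and put $g_r=\sum_k(-q)^ke_k(z)h_{r-k}(z)$. Since $|A|+\mathsf n(\epsilon_A)=\Sigma A$, we get
$$\operatorname{ch}Z_t=\sum_{A,\ \mu\le\bar\lambda+\epsilon_A,\ r}(-1)^{|A|-1}q^{tm-\Sigma A+\mathsf n(\mu)-r}\;\Phi(P_\mu g_r)\,\mathcal R_{m-|A|-r}.$$

Every $\mu$ here has $\mu_t\ge\lambda_t+1>0$. For $Q_\mu=b_\mu P_\mu$, the Pieri rule [M1, III (5.7′)] reads
$$Q_\mu\, g_r=\sum_\nu\psi_{\nu/\mu}Q_\nu,\tag{6}$$
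summed over the horizontal $r$-strips $\nu/\mu$ in which $\nu$ has $t$ rows. Orthogonality and $s_\kappa=\sum_\nu K_{\kappa\nu}P_\nu$ give $\Phi(Q_\nu)=Q'_\nu$. This yields (1). ∎

Let $\deg$ denote the degree of a rational function of $q$. For a symmetric function, take the maximum over its coefficients.

**Proposition 5.2.** *If $t$ is not admissible, then $\Theta_t=0$. If $t$ is admissible, then $\deg\Theta_t=a_t$.*

*Proof.* Let $T_i$ be the sum of the terms of (1) with $|A|=i$. In such a term, $|\mu|=n-m+i$ and $\mu_t\ge\lambda_t+1$. So $T_i=0$ unless
$$i_0\le i\le\min(t,m),\qquad\text{where } i_0=\max\big(1,\ t(\lambda_t+1)-n+m\big).\tag{7}$$
We always have $i_0\le t$, since $n-m\ge t\lambda_t$. So the range (7) is nonempty exactly when $t$ is admissible. For $i$ in this range we show that
$$\deg T_i=(t-1)n-\binom{t-i+1}2-\begin{cases}0&\text{if }i<m,\\ t&\text{if }i=m.\end{cases}\tag{8}$$

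*Upper bound.* For a partition $\mu$ with $t$ rows, put
$$\delta(\mu)=\sum_{c\ge2}(t-\mu'_{c-1})\mu'_c\ \ge 0.$$
It vanishes exactly when $\mu$ is *balanced*, meaning $\mu_1-\mu_t\le1$. We have $2\mathsf n(\mu)=\sum_c(\mu_c')^2-|\mu|$ and $2\deg b_\mu=\sum_c(\mu'_c-\mu'_{c+1})^2+t$. Therefore
$$2\mathsf n(\mu)-\deg b_\mu=(t-1)|\mu|-\binom{t+1}2-\delta(\mu).$$

Put $\delta(A)=\Sigma A-t-\binom i2\ge0$. It vanishes only for $A_0=\{1,\dots,i-1\}\cup\{t\}$. The function $w_{A,\mu}=q^{tm-\Sigma A+2\mathsf n(\mu)}/b_\mu$ then satisfies
$$\deg w_{A,\mu}=(t-1)n-\binom{t-i+1}2-t+(m-i)-\delta(A)-\delta(\mu).\tag{9}$$

Next, every horizontal strip in (1) satisfies
$$\mathsf n(\nu)-\mathsf n(\mu)+\deg\psi_{\nu/\mu}\le t+\delta(\mu),\tag{10}$$
and the left side is $0$ if $\nu=\mu$. To prove this for $\nu\neq\mu$, let $E$ be the set of columns that the strip meets. Since $\nu$ has $t$ rows, $\mu'_c\le t-1$ for $c\ge\min E$. In particular, $1\notin E$.

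Obtain $E^*$ from $E$ by lowering the first element of each maximal run of consecutive integers by one. The left side of (10) equals $\sum_{c\in E^*}\mu'_c$. The least element of $E^*$ contributes at most $t$. Every other $c\in E^*$ has $c-1\ge\min E$, so it contributes at most $(t-\mu'_{c-1})\mu'_c$. This proves (10).

We have $\deg Q'_\nu=\mathsf n(\nu)$ by [M1, III (6.5)], and $\deg\mathcal R_p=-p$ by the power sum expansion. So a term of $T_i$ has degree
$$\deg w_{A,\mu}-(m-i)+\big(\mathsf n(\nu)-\mathsf n(\mu)+\deg\psi_{\nu/\mu}\big).$$
If $i=m$, then $\nu=\mu$. Thus (9) and (10) give the inequality $\le$ in (8).

*Lower bound.* Specialize $X$ to $1-\zeta$, that is, send each power sum $p_k$ to $1-\zeta^k$, where $\zeta$ is an indeterminate. This cannot raise the degree in $q$. By [M1, III.2, Example 1], for $\nu$ with $t$ rows,
$$Q'_\nu[1-\zeta]=q^{\mathsf n(\nu)}\Pi,\qquad Q_\nu(1,q,\dots,q^{t-1})=q^{\mathsf n(\nu)}\prod_{k=1}^t(1-q^k).$$
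Here $\Pi=\prod_{k=0}^{t-1}(1-\zeta q^{-k})$ has degree $0$. Evaluating (6) at $(1,q,\dots,q^{t-1})$ gives
$$\sum_{|\nu/\mu|=r}\psi_{\nu/\mu}\,q^{\mathsf n(\nu)}=q^{\mathsf n(\mu)}h_r[1-q^t].$$
Consequently
$$T_i[1-\zeta]=(-1)^{i-1}\,\Pi\cdot\Big(\sum_{A,\mu}w_{A,\mu}\Big)\cdot\Gamma_{m-i},$$
where, with $\Omega=(q^{-1}-\zeta)/(1-q)$,
$$\Gamma_p=h_p\Big[q^{-1}(1-q^t)+\frac{1-\zeta}{1-q}\Big]=h_p[\Omega-q^{t-1}]=h_p[\Omega]-q^{t-1}h_{p-1}[\Omega].$$
By the $q$-binomial theorem,
$$h_p[\Omega]=\prod_{k=0}^{p-1}\frac{q^{-1}-\zeta q^k}{1-q^{k+1}},$$
which has degree $-p$. So $\Gamma_0=1$, and $\deg\Gamma_p=t-p$ for $p\ge1$.

By (9), equality holds in (8) if the unique pair with $\delta(A)=\delta(\mu)=0$ occurs in the sum. So we must show that the balanced $\mu$ of size $n-m+i$ satisfies $\mu\le\gamma$, where $\gamma=\bar\lambda+\epsilon_{A_0}$. Equivalently, for every $r\geq1$, the last $r$ entries of $\gamma$ must have sum at most that of the last $r$ entries of $\mu$.

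We have $\gamma_1\ge\dots\ge\gamma_{t-1}\ge\lambda_t=\gamma_t-1$. Also $\mu_t\ge\lambda_t+1$, because $i\ge i_0$. Suppose that exactly $s$ entries of $\gamma$ equal $\lambda_t$. For $r\le s$, the last $r$ entries of $\gamma$ sum to $r\lambda_t+1\le r\mu_t$. For $r>s$, they are the $r$ smallest entries of $\gamma$. The required inequality then holds because the balanced $\mu$ is dominated by the decreasing rearrangement of $\gamma$. This proves (8).

*Conclusion.* If $i_0<m$, then $\eta_t=0$. In this case (8) has a unique maximum, at $i=\min(t,m-1)$, with value $(t-1)n-\binom{t-m+2}2=a_t$.

If $i_0=m$, then $m=1$ or $t(\lambda_t+1)=n$, so $\eta_t=m-1$. Only $i=m$ occurs, and (8) equals $(t-1)n-\binom{t-m+2}2-(m-1)=a_t$. ∎

**Proof of Theorem B.** The triangles (3) and Proposition 5.1 give $\operatorname{ch}(R/I_\lambda)=\sum_t\Theta_t$. By Proposition 4.1, the expansion of $(-1)^{d_t}\Theta_t$ at $q=\infty$ is $\operatorname{ch}H^{d_t}_{\mathfrak m}(Z_t)$. Now apply Corollary 4.2 and Proposition 5.2. ∎

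## 6. Proof of Theorem A

We have shown that $H^{d_t}_{\mathfrak m}(Z_t)$ is nonzero exactly for admissible $t$, and that its top degree is then $a_t$. Corollary 4.2 therefore gives the nonvanishing statement and the depth. The Auslander–Buchsbaum formula gives the projective dimension. We also get
$$\operatorname{reg}R/I_\lambda=\max\{a_t+d_t:\ t\text{ admissible}\}.$$
The remaining assertions follow once we show that $a_t+d_t$ increases along the admissible indices.

Let $t<t'$ be consecutive admissible indices. Put $k=t'-t$, $m=m_{t'}$ and $L=m_t-m$, and write $x_+=\max(x,0)$. Then
$$\Delta:=(a_{t'}+d_{t'}+\eta_{t'})-(a_t+d_t+\eta_t)=kn+k-L-\sum_{j=1}^{k+L}(t'-m+2-j)_+ .$$
It suffices to prove $\Delta>\eta_{t'}$.

*Case $k=1$.* Here $L=\lambda_{t'}$ and $n\ge t'(L+1)$. The $L$ terms with $j\ge2$ are each at most $t'-1$. So
$$\Delta\ge t'+1-(t'-m+1)_+=\min(m,t'+1)>0 .$$
If $\eta_{t'}\ne0$, then $t'(L+1)=n\ge t'L+m$. Thus $m\le t'$, and $\Delta\ge m>\eta_{t'}$.

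*Case $k\ge2$.* An index $2\le s<\ell$ with $\lambda_{s-1}>\lambda_s$ satisfies $n\ge s(\lambda_s+1)+m_s-1$. It is therefore admissible, with $\eta_s=0$. Hence $\lambda_t=\dots=\lambda_{t'-1}$; call this value $a$. Also $\lambda_{t'}<a$, since otherwise $t+1$ would be admissible. It follows that
$$\eta_{t'}=0,\qquad a\ge2,\qquad 2k-1\le L\le ka-1 .$$

Since $t+1$ is not admissible, $(t+1)(a+1)>n\ge(t+1)a+m_{t+1}$. Thus $t\ge m_{t+1}\ge2k-2\ge k$. Since $t$ is admissible, $kn\ge kt(a+1)\ge t(k+L+1)$. Using $m\ge1$, we obtain
$$\Delta\ge t+k-L+\sum_{j=1}^{k+L}\min(t,\ j-k-1).$$
The first $2k+1$ terms of the sum cancel, and the other $L-k-1$ terms are positive. So $\Delta\ge t-1>0$. ∎
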